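\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Gray Codes for Necklaces and Optimal Single-Track Gray Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gray code for binary necklaces lists one word from each rotation class so that consecutive words differ in one bit. We solve two open problems on such codes. Firstly, we show that they exist for every odd length, answering a question in Savage's 1997 survey. More generally, the $q$-ary necklaces of length $n$ can be listed by changing one symbol by $\pm1$ at a time if and only if $n$ is odd or $q=n=2$. Secondly, we construct single-track Gray codes of the optimal period $2^p-2$ for every odd prime length $p$, and of period $(1-o(1))2^n$ for all lengths $n$. The constructions merge cycles along a tree of linkages with distinct labels, a method used by Zhang and Ge for snake-in-the-box codes.
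\end{abstract}

\section{Introduction}

An absolute rotary encoder reports the angle of a shaft by reading a binary word from a patterned disc. The words should form a Gray code, so that a reading taken between two sectors is still correct for one of them. An ordinary Gray code of length $n$ needs $n$ concentric tracks, which limits how small the disc can be. In a {\it single-track Gray code}, introduced by Hiltgen, Paterson and Brandestini \cite{HPB}, the tracks are cyclic shifts of one another, so that $n$ heads can share one track. The resolution of the encoder is the number of codewords, called the {\it period}.

The period is a multiple of $2n$ and is at most $2^n$. When $n\ge8$ is a power of two, Etzion and Paterson \cite{EP} obtain the period $2^n-2n$, and Schwartz and Etzion \cite{SE} prove it optimal. For other lengths, \cite{EP} and \cite{SE} give iterative constructions which depend on good seed codes. The construction in \cite{SE} is asymptotically optimal provided that an infinite family of asymptotically optimal seeds exists. For an odd prime length $p$ the upper bound is $2^p-2$, which to our knowledge has been reached only for small $p$.

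The main obstacle is to arrange {\it necklaces}, the classes of words under rotation, in a Gray code. For even $n\ge4$ a parity argument rules out a listing of all binary necklaces by single bit changes. The case of odd $n$ is recorded as open by Savage \cite{Savage}, and we know of no later solution; see \cite{Mutze} for an updated survey. Wang and Savage \cite{WS} list the necklaces of a fixed weight by transpositions. Vajnovszki \cite{Vaj} lists all necklaces with at most two bit changes per step. Degni and Drisko \cite{DD} propose an order which they conjecture to need only one change, except at certain explicit steps. Merino, Mi\v{c}ka and M\"utze \cite{MMM} achieve single changes for the necklaces of the two middle weights when $n$ is odd, which gives single-track codes of period $\Theta(2^n/\sqrt n)$.

Our approach comes from rank modulation. Horovitz and Etzion \cite{HE} build long snake-in-the-box codes by covering the codewords with cycles and joining the cycles through {\it linkages}. Zhang and Ge \cite{ZG} complete this construction. They find a spanning tree of linkages with distinct labels, so that the mergers do not interfere, and they treat the components of the problem as smaller instances in which a spare edge is kept for the next level. We carry out this plan on the block code decomposition of Griggs, Killian and Savage \cite{GKS} and Dhand \cite{Dhand}. It yields Gray codes for the necklaces of every odd length over every alphabet. It also yields single-track codes which contain all aperiodic words when $n$ is odd, and which are asymptotically optimal for all $n$. No computer search is used.

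Section \ref{sec2} fixes the notation and collects three elementary lemmas. Section \ref{sec3} describes the block codes. In Section \ref{sec4} we build the tree of linkages and solve the problem for necklaces. Section \ref{sec5} treats aperiodic necklaces and single-track codes, and Section \ref{sec6} lists what remains open.

\section{Preliminaries} \label{sec2}

Let $q\ge2$ and $[m]=\{1,\dots,m\}$. Two words of length $n$ over $\{0,\dots,q-1\}$ are {\it adjacent} if they differ in exactly one position, and there by $1$. A {\it necklace} is an orbit of the rotation $\sigma(x_1\cdots x_n)=x_nx_1\cdots x_{n-1}$. A necklace and its words are {\it aperiodic} if the orbit has size $n$, and {\it periodic} otherwise.

The graph $\mathcal N(q,n)$ has the necklaces as vertices, two of them being adjacent if they contain adjacent words. Since $\sigma$ preserves adjacency, we can choose representatives along any path of $\mathcal N(q,n)$ so that consecutive words are adjacent. A {\it Gray code for necklaces} is therefore the same as a Hamiltonian path in $\mathcal N(q,n)$. We allow a single edge, traversed in both directions, as a cycle of length two.

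The following obstruction is well known for $q=2$.

\begin{lemma} \label{parity}
If $n$ is even and $(q,n)\ne(2,2)$, then $\mathcal N(q,n)$ has no Hamiltonian path.
\end{lemma}

\begin{IEEEproof}
The parity of the sum of the symbols gives a bipartition of $\mathcal N(q,n)$. By Burnside's lemma the sizes of the two parts differ by
\[
D=\frac1n\sum_{d\mid n}\varphi(d)\Big(\sum_{i=0}^{q-1}(-1)^{id}\Big)^{n/d}.
\]
All terms are nonnegative, and the term $d=2$ gives $D\ge q^{n/2}/n$. This exceeds $1$ except for $(q,n)=(2,4)$, where $D=2$. A Hamiltonian path requires $D\le1$.
\end{IEEEproof}

A {\it single-track Gray code} of length $n$ and period $P$ is a cyclic sequence $c_0,\dots,c_{P-1}$ of distinct binary words of length $n$, in which consecutive words are adjacent and the $n$ coordinate sequences are cyclic shifts of one another. Each coordinate changes the same even number of times, so $2n$ divides $P$. The next lemma is a special case of the standard construction from necklaces \cite{HPB}, \cite{EP}.

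\begin{lemma} \label{track}
Suppose that a cycle of binary words of length $n\ge3$ consists of $M$ words from distinct aperiodic necklaces, and uses the edge between $10^{n-1}$ and $110^{n-2}$. Then there is a single-track Gray code of length $n$ and period $nM$.
\end{lemma}

\begin{IEEEproof}
Open the cycle at this edge to get a path $x_0=10^{n-1},x_1,\dots,x_{M-1}=110^{n-2}$. Its last word is adjacent to $\sigma x_0=010^{n-2}$. Hence the distinct words $c_{iM+j}=\sigma^ix_j$, for $0\le i<n$ and $0\le j<M$, form a cyclic Gray code. Since $c_{k+M}=\sigma c_k$ for all $k$, each coordinate sequence is a shift of the preceding one.
\end{IEEEproof}

A {\it grid} is a product of paths $G=[m_1]\times\cdots\times[m_r]$, with {\it sides} $m_j\ge1$. Its {\it bottom} is $(1,\dots,1)$, its {\it top} is $(m_1,\dots,m_r)$, and its {\it spine} is the path on the points $(a,1,\dots,1)$. Write $G=[m]\times R$, where $m=m_1$, and let $h=|R|$. Any Hamiltonian path $\rho_1,\dots,\rho_h$ of $R$ which starts at the bottom arranges $G$ as an $m\times h$ {\it array}. Its rows are the paths $[m]\times\{\rho_i\}$, its columns are the paths $\{a\}\times R$, and its first row is the spine.

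To {\it sweep} a rectangle by rows is to traverse its rows in turn, in alternating directions. Sweeping by columns is defined likewise. Sweeping by rows, recursively, gives the {\it reflected order} of $G$. This Hamiltonian path starts with the spine, and it ends at the top if all sides are odd. There is one reflected order for each ordering of the coordinates.

\begin{lemma} \label{grid}
(a) An $m\times h$ array with $m,h\ge2$ and $mh$ even has a Hamiltonian cycle containing the first row and the first column.

(b) If the number of even sides of $G$ is zero or odd, then $G$ has a Hamiltonian path from the bottom to the top. The path can be chosen to start with the spine, except possibly when $m$ is odd and $h=2$.
\end{lemma}

\begin{IEEEproof}
(a) By symmetry let $h$ be even. Sweep the rectangle formed by columns $2,\dots,m$ by rows, starting at $(2,\rho_1)$. The sweep ends at $(2,\rho_h)$, and we return along the first column.

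(b) If all sides are odd, take the reflected order. Now let the number of even sides be odd.

Suppose that $m$ is even. Then the top of $R$ is at even distance from its bottom, so it is $\rho_i$ for an odd $i$. Sweep rows $1,\dots,i-1$ by rows, ending in the first column. Then sweep rows $i,\dots,h$ by columns from $(1,\rho_i)$. We end at $(m,\rho_i)$, the top of $G$. Since the coordinates can be reordered to make $m$ even, this also proves the first assertion in general.

Suppose that $m$ is odd. Then $h$ is even, and by the first assertion we may take $\rho_h$ to be the top of $R$. If $h\ge4$, traverse the spine and sweep rows $2,\dots,h-1$ by columns from $(m,\rho_2)$. This ends at $(1,\rho_{h-1})$, and we finish along the last row.
\end{IEEEproof}

\section{The block codes of Griggs, Killian and Savage} \label{sec3}

Block codes were introduced in \cite{GKS} to find symmetric chain decompositions. The encoding of larger alphabets and the recursion for periodic codes which we use below follow Dhand \cite{Dhand}.

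Put $\kappa=q-1$ and $N=\kappa n$, and replace each symbol $i$ by $1^i0^{\kappa-i}$. This identifies the $q$-ary words of length $n$ with the binary words of length $N$ in which a $0$ is followed by a $1$ only at a boundary between symbols. Two words are adjacent exactly when their encodings differ in one bit. For $q=2$ the encoding changes nothing.

Let $\lambda=(\ell_1,\dots,\ell_r)$ be a sequence of multiples of $\kappa$, called {\it parts}, with $\ell_j\ge2$ and $\sum_j\ell_j=N$. We identify each point $a$ of the grid $G_\lambda=[\ell_1-1]\times\cdots\times[\ell_r-1]$ with the word
\[
w_\lambda(a)=1^{a_1}0^{\ell_1-a_1}\,1^{a_2}0^{\ell_2-a_2}\cdots1^{a_r}0^{\ell_r-a_r}.
\]
Adjacent points are adjacent words. The necklaces represented in $G_\lambda$ form the {\it class} of $\lambda$.

Read cyclically, a word other than $0^N$ and $1^N$ splits uniquely into blocks $1^a0^b$ with $a,b\ge1$. Hence every necklace except these two lies in the class of some $\lambda$, and $\lambda$ is unique up to a cyclic shift. Among the cyclic shifts of each $\lambda$ we fix one whose first part is a largest part, and call it a {\it code}. The code $(N)$ is the {\it root}. There are two kinds of codes.

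$\bullet$ A code $\lambda$ is {\it primitive} if no nontrivial cyclic shift fixes it. Then the points of $G_\lambda$ represent distinct aperiodic necklaces.

$\bullet$ Otherwise $\lambda$ is {\it periodic}, that is, it consists of $t\ge2$ copies of a primitive sequence $\mu$, where $t$ divides $n$. A point of $G_\lambda=(G_\mu)^t$ is then a word of length $t$ over the alphabet $G_\mu$. Two points represent the same necklace exactly when these words are rotations of each other, and a point is aperiodic exactly when its word is.

In the periodic case let $q'=|G_\mu|$, and number the points of $G_\mu$ by $0,\dots,q'-1$ along a Hamiltonian path. This exhibits a spanning copy of $\mathcal N(q',t)$ in the class of $\lambda$. We have $t\le n$, with equality only for $\lambda=(\kappa,\dots,\kappa)$, and then $q'=q-2$. So $(t,q')$ precedes $(n,q)$ lexicographically. Both of our inductions use this order.

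The even sides of $G_\lambda$ correspond to the odd parts of $\lambda$. If $q$ is even and $n$ is odd, then $N$ is odd, so each of the grids $G_\lambda$ and $G_\mu$ has an odd number of even sides. If $q$ is odd, then all their sides are odd. Thus Lemma \ref{grid}(b) applies to all these grids whenever $n$ is odd.

For $r\ge2$ define the {\it parent} of a code $\lambda$ to be $p(\lambda)=(\ell_1+\ell_2,\ell_3,\dots,\ell_r)$, and call $\lambda$ a {\it child} of $p(\lambda)$.

\begin{lemma} \label{parent}
(a) Every parent is a primitive code. The children of a code with first part $L$ have distinct first parts, all at most $L-2$.

(b) The words $w_\lambda(a_1,1,a_3,\dots,a_r)$ and $w_{p(\lambda)}(a_1,a_3,\dots,a_r)$ are adjacent. In particular, the bottoms of $G_\lambda$ and $G_{p(\lambda)}$ are adjacent. Their tops are adjacent too. These statements do not require $\ell_1$ to be a largest part.

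(c) If $n$ is odd, then every code has at most one periodic child.
\end{lemma}

\begin{IEEEproof}
(a) The first part of $p(\lambda)$ is larger than all its other parts. So $p(\lambda)$ is primitive and is the only cyclic shift that can be chosen as a code. A child is determined by its parent and its first part, and $\ell_1=L-\ell_2\le L-2$.

(b) The first two words differ only in bit $\ell_1+1$. The two tops differ only in bit $\ell_1$.

(c) A periodic child has $t\ge3$, so its largest part $\ell_1$ occurs again among $\ell_3,\dots,\ell_r$. Hence $\ell_1$ is the second largest part of the parent.
\end{IEEEproof}

\section{Merging the classes by linkages with distinct labels} \label{sec4}

Suppose that a cycle contains an edge $uu'$, that a path or cycle disjoint from it contains an edge $vv'$, and that $uv$ and $u'v'$ are edges. Replacing $uu'$ and $vv'$ by $uv$ and $u'v'$ inserts the first cycle into the second path or cycle. We call this familiar operation a {\it splice}. (If the first cycle has length two, one copy of $uu'$ remains.)

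For a primitive code $\lambda$ and $3\le i\le\ell_1$, give the {\it label} $i$ to the spine edge $e_\lambda(i)$ between $(i-2,1,\dots,1)$ and $(i-1,1,\dots,1)$. If $\lambda$ is not the root, then its parts are not all equal, so $\ell_1\ge3$. By Lemma \ref{parent}(b) the two edges $e_\lambda(\ell_1)$ and $e_{p(\lambda)}(\ell_1)$ are then in position for a splice. We call this pair of edges the {\it linkage} of $\lambda$.

We illustrate the method with $q=2$ and $n=7$. The codes are $(7)$, $(5,2)$, $(4,3)$ and $(3,2,2)$. The root and the two constant words form a path. The grid of $(4,3)$ has a Hamiltonian cycle of length six. The grids of $(5,2)$ and $(3,2,2)$ are paths, which form another cycle of length six when joined at their bottoms and tops. The linkages of $(4,3)$ and $(5,2)$ meet the root in the edges with labels $4$ and $5$. The two splices give the Gray code in Figure \ref{seven}.

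\begin{figure}[h]
\centering
\begin{tabular}{ll}
root: & $0000000,\ 1000000,\ 1100000,$\\
$(4,3)$: & $1100100,\ 1000100,\ 1000110,\ 1100110,\ 1110110,\ 1110100,$\\
root: & $1110000,$\\
$(5,2)$ and $(3,2,2)$: & $1110010,\ 1100010,\ 1000010,\ 1001010,\ 1101010,\ 1111010,$\\
root: & $1111000,\ 1111100,\ 1111110,\ 1111111.$
\end{tabular}
\caption{A Gray code for the $20$ binary necklaces of length $7$.} \label{seven}
\end{figure}

The next lemma plays the role of the spanning tree with distinct labels in \cite{ZG}.

\begin{lemma} \label{merge}
Let $C_0$ be a path or a cycle and let $C_1,\dots,C_k$ be cycles, all pairwise disjoint. They may consist either of necklaces or of words. Suppose that $C_1,\dots,C_k$ are assigned distinct primitive codes other than the root, called their {\it heads}, such that the following holds for each $C_j$ and its head $\lambda$:

$\bullet$ $C_j$ contains $e_\lambda(\ell_1)$;

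$\bullet$ $e_{p(\lambda)}(\ell_1)$ lies in $C_0$ or in a cycle whose head has fewer parts than $\lambda$.

\noindent Then the linkages of the heads merge $C_0,\dots,C_k$ into one path with the same ends as $C_0$, or into one cycle, respectively. Only edges of these linkages are removed.
\end{lemma}

\begin{IEEEproof}
Consider the spine of a primitive code with first part $L$. Its own linkage uses the label $L$. By Lemma \ref{parent}(a), the linkages of its children use distinct labels which are at most $L-2$. Hence no edge belongs to two linkages. Splice the cycles in order of increasing number of parts of their heads. At each step the required edge of the parent has already been absorbed and has not been removed.
\end{IEEEproof}

For even $q$ we call a primitive code {\it thick} if at least two of its parts exceed $2$, and {\it thin} otherwise. The grid of a thick code has $m,h\ge2$, while the grid of a thin code is just its spine. For $q\ge4$ the root is the only thin code. For $q=2$ and $n\ge3$ the thin codes are
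\[
\tau_j=(n-2j,2,\dots,2),\qquad 0\le j\le J=\lfloor(n-3)/2\rfloor,
\]
and $p(\tau_{j+1})=\tau_j$. By Lemma \ref{parent}(b), the spines of $\tau_j$ and $\tau_{j+1}$ can be joined at their bottoms and tops to form a cycle. We denote it by $T_j$ and take $\tau_j$ as its head. If $n$ is odd, the grid of $\tau_J$ is a single edge, which is itself a cycle with head $\tau_J$.

\begin{theorem} \label{necklace}
The graph $\mathcal N(q,n)$ has a Hamiltonian path if and only if $n$ is odd or $q=n=2$. For odd $n$ there is one from the necklace $0\cdots0$ to the necklace $\kappa\cdots\kappa$.
\end{theorem}

\begin{IEEEproof}
Necessity is Lemma \ref{parity}. For $q=n=2$ take $00,10,11$, and the case $n=1$ is trivial. Let $n\ge3$ be odd, and use induction on $(n,q)$.

For each periodic code, number $G_\mu$ along a path from its bottom to its top, using Lemma \ref{grid}(b). The induction hypothesis shows that the class has a Hamiltonian path from its bottom to its top. (This path is a single vertex if $q'=1$.) Let $C_0$ be the path formed by $0^N$, the spine of the root, and $1^N$. We cover all remaining necklaces by cycles satisfying Lemma \ref{merge}.

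{\it Case 1: $q$ is even.} If $q=2$, cover the thin classes other than the root by $T_1,T_3,\dots$, and by the single edge $G_{\tau_J}$ if $\tau_J$ is left over. For a thick code without a periodic child, take the cycle of Lemma \ref{grid}(a), with this code as its head.

Now let $\nu$ have a periodic child $\lambda$, which is unique by Lemma \ref{parent}(c). The code $\lambda$ has at least three odd parts, so $\nu$ is thick. Take a Hamiltonian path of $G_\nu$ from the bottom to the top. Join it at both ends to the path through the class of $\lambda$, using Lemma \ref{parent}(b). The result is a cycle, and we let $\nu$ be its head.

By Lemma \ref{grid}(b) this cycle can be made to contain the spine of $\nu$, unless $h=2$. If $h=2$, then exactly one of $\ell_3,\dots,\ell_r$ exceeds $2$, and it equals $3$. So $\lambda$ has exactly three parts exceeding $2$, two of which are $\ell_1$ and $\ell_2$. This forces $\lambda=(3,3,3)$ and $\nu=(6,3)$. In that case sweep $G_\nu=[5]\times[2]$ by columns. The sweep runs from the bottom to the top and contains the spine edges with labels $4$ and $6$. These are the only ones needed, since the only possible primitive child of $\nu$ is $(4,2,3)$.

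Every class is now covered, and every edge of the linkage of a head is present. The spine edges of a primitive code lie in $C_0$ or in a cycle whose head is that code or its parent. Hence Lemma \ref{merge} applies.

{\it Case 2: $q$ is odd.} Marking the symbols at which blocks begin gives a bijection between the codes and the nonzero binary necklaces of length $n$. The root corresponds to $10^{n-1}$, and the periodic codes correspond to the periodic necklaces.

By induction $\mathcal N(2,n)$ has a Hamiltonian path from $0^n$ to $1^n$. It begins with $0^n,10^{n-1}$. It has an even number of vertices, because the weights of its ends have opposite parities. Group the remaining vertices into consecutive pairs. This pairs off the codes other than the root, so that in each pair one code arises from the other by adding two cyclically consecutive parts. By Lemma \ref{parent}(b) their bottoms are adjacent as necklaces, and so are their tops.

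Each pair contains a primitive code. Indeed, a periodic binary word $x$ satisfies $\sum_jx_j\omega^j=0$ for $\omega=e^{2\pi i/n}$, and this cannot hold for two words which differ in one bit.

Traverse each primitive class in reflected order, which starts with the spine and ends at the top. Traverse each periodic class by the path found above. Joining the two paths of each pair at both ends gives a cycle. As its head take the primitive member of the pair with the fewest parts. The parent of the head is primitive and has fewer parts. So its spine lies in $C_0$ or in another cycle whose head has fewer parts, and Lemma \ref{merge} applies again.
\end{IEEEproof}

\section{A further construction for single-track Gray codes} \label{sec5}

Lemma \ref{track} asks for a cycle of words which avoids the periodic necklaces and passes through the edge $e_{(N)}(3)$. Keeping this edge spare also drives the induction, since it is the edge by which a smaller instance will be attached.

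\begin{theorem} \label{aperiodic}
Let $q$ be even and let $n\ge3$ be odd. There is a cycle of words which contains exactly one word from each aperiodic necklace and uses the edge $e_{(N)}(3)$.
\end{theorem}

\begin{IEEEproof}
We use induction on $(n,q)$. For $(n,q)=(3,2)$ the edge between $100$ and $110$ is the required cycle, so assume $N\ge5$. Throughout the proof the points of the grids are regarded as words.

{\it Step 1: the primitive classes.} If $q=2$, let $C_0=T_0$. Cover the other thin classes by $T_2,T_4,\dots$, and by the single edge $G_{\tau_J}$ if $\tau_J$ is left over.

If $q\ge4$, form $C_0$ by joining the spine of the root, at both ends, to a Hamiltonian path from the bottom to the top of $G_{\nu_0}$. Here $\nu_0$ is the following child of the root.

$\bullet$ For $n\ge5$ let $\nu_0=((n-2)\kappa,2\kappa)$. The first side of its grid is even, so by Lemma \ref{grid}(b) we can take a path which starts with the spine. This code has no periodic child, since such a child would be $(2\kappa,2\kappa,2\kappa)$, whereas $n$ is odd.

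$\bullet$ For $n=3$ let $\nu_0=(2\kappa,\kappa)$, and sweep $G_{\nu_0}=[2\kappa-1]\times[\kappa-1]$ by columns. In this case there are no further primitive codes.

Every other thick code is the head of a cycle given by Lemma \ref{grid}(a). If the code has a periodic child, the path $\rho$ defining its array is chosen in Step 2. Otherwise $\rho$ is arbitrary.

{\it Step 2: the periodic classes.} Let $\lambda$ consist of $t$ copies of $\mu$, and let $\nu=p(\lambda)$. As before, $\nu$ is thick and has no other periodic child. Number $G_\mu$ in reflected order as $g_0,g_1,\dots,g_{q'-1}$, and note that $q'$ is even. By induction there is a cycle in $G_\lambda$ with exactly one point from each aperiodic necklace of the class. After rotating all its points by the same number of factors $G_\mu$, we may assume that its spare edge is $uu'$, where
\begin{align*}
u&=(g_0,\dots,g_0,g_1), & u'&=(g_0,\dots,g_0,g_2) && \text{if } q'\ge4,\\
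u&=(g_0,\dots,g_0,g_1,g_0), & u'&=(g_0,\dots,g_0,g_1,g_1) && \text{if } q'=2.
\end{align*}

Suppose that $\lambda\ne(3,3,3)$. Then the first two coordinates of $u$ and $u'$ in $G_\lambda$ are equal to $1$. Write $G_\nu=[m]\times R$, and let $\rho_2,\rho_3\in R$ be obtained from $u,u'$ by deleting these two coordinates. By Lemma \ref{parent}(b), $u$ is adjacent to $(1,\rho_2)$ and $u'$ is adjacent to $(1,\rho_3)$.

The bottom of $R$, followed by $\rho_2$ and $\rho_3$, is the beginning of a reflected order of $R$. For $q'\ge4$, put the coordinates of the last copy of $\mu$ first. For $q'=2$, put first the coordinate raised in $u$ and then the one raised in $u'$. We take this order as $\rho$. The cycle covering $G_\nu$ contains the first column, and this is also true of $C_0$ when $n=3$ and $\nu=\nu_0$. So it contains the edge between $(1,\rho_2)$ and $(1,\rho_3)$, and we splice in the cycle of $\lambda$ there.

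If $\lambda=(3,3,3)$, rotate instead so that $u=(1,1,2)$ and $u'=(2,1,2)$. These are adjacent to the points $(1,2)$ and $(2,2)$ of $G_\nu=[5]\times[2]$. The edge between those points lies both on the Hamiltonian cycle of this grid and on its sweep by columns, so again we can splice.

{\it Step 3: merging.} Step 2 has removed no spine edge of a primitive code. Thus Lemma \ref{merge} merges all the cycles into one. A primitive child of the root has first part greater than $N/2$. Hence for $N\ge6$ no linkage uses $e_{(N)}(3)$. For $N=5$ there is nothing to merge. In both cases this edge survives.
\end{IEEEproof}

Let $A(n)$ denote the number of aperiodic binary words of length $n$.

\begin{theorem} \label{single}
(a) For every odd $n\ge3$ there is a single-track Gray code of length $n$ and period $A(n)$. In particular, the largest period for an odd prime length $p$ is exactly $2^p-2$.

(b) For all lengths $n$, the largest period is $2^n-O(2^{7n/10})$.
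\end{theorem}

\begin{IEEEproof}
(a) Apply Lemma \ref{track} to the cycle of Theorem \ref{aperiodic} with $q=2$. For an odd prime $p$ we have $A(p)=2^p-2$. This is the largest multiple of $2p$ not exceeding $2^p$.

(b) For odd $n$ this follows from (a), as $A(n)\ge2^n-n2^{n/3}$. Let $n\ge6$ be even and $q=2$. Discard the two constant words and all periodic classes. Take $C_0=T_0$ and the cycles $T_2,T_4,\dots$. If $\tau_J=(4,2,\dots,2)$ is left over, discard it too; it has no primitive child. For each thick code take the cycle of Lemma \ref{grid}(a), first discarding the last row of the array if $mh$ is odd. Lemma \ref{merge} gives a single cycle, which contains $e_{(n)}(3)$ as in Step 3 above. By Lemma \ref{track} we obtain a single-track code consisting of all the words whose necklaces were not discarded.

A primitive class loses necklaces only if all parts of its code are even, and then it loses fewer than $n$. There are at most $2^{n/2}$ such codes, so these classes lose at most $n^22^{n/2}$ words.

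It remains to count the words in periodic classes. The set of positions at which the blocks of such a word begin is invariant under a shift by $s=n/p$, for some prime $p$ dividing $n$. It therefore reduces to a nonempty set $B\subseteq\mathbb Z_s$. Let $f(B)$ be the number of words of length $s$ whose blocks, read cyclically, begin exactly at $B$. This number is the product of $\ell-1$ over the block lengths $\ell$, and the number of words of length $n$ giving rise to $B$ is $f(B)^p$. Now $\sum_Bf(B)\le2^s$. Also $f(B)\le2^{2s/5}$, since $\ell-1\le2^{2\ell/5}$ for every integer $\ell\ge2$. Hence
\[
\sum_Bf(B)^p\le2^s\cdot2^{2s(p-1)/5}=2^{(2n+3s)/5}.
\]
This is $2^{7n/10}$ for $p=2$, and at most $2^{3n/5}$ for each $p\ge3$. The total loss is $O(2^{7n/10})$.
\end{IEEEproof}

The codes above satisfy $c_{k+P/n}=\sigma c_k$ for all $k$. Any code with this symmetry consists of aperiodic words, because $\sigma^ic_k=c_{k+iP/n}\ne c_k$ for $0<i<n$. So among such codes the period in Theorem \ref{single}(a) is optimal for every odd $n$.

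\section{Conclusions and future research} \label{sec6}

By merging grids along a tree of linkages with distinct labels, we have determined all $q$ and $n$ for which the $q$-ary necklaces of length $n$ have a Gray code with changes of $\pm1$. In particular, binary necklaces have one for every odd length. The same method gives optimal single-track Gray codes for all odd prime lengths and asymptotically optimal ones for all lengths.

We have not determined the exact largest period when $n$ is neither a prime nor a power of two. For odd composite $n$, the remaining question is whether a code without the above symmetry can have period greater than $A(n)$. For even $n$, we do not know the correct order of the error term in Theorem \ref{single}(b). Our representatives are chosen by the construction, so the conjecture of \cite{DD} on one particular order is not decided here.

\end{document}
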